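\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{{\overline{\mathbb{Q}}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sz}{sz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\frenchspacing
\title[The subgroup theorem in transcendence degree one]
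{The $p$-adic analytic subgroup theorem in transcendence degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a $p$-adic subgroup theorem for points, tangent vectors and groups
defined over a field of transcendence degree one. The bound depends on the
group only through its dimension and first Betti number. We apply it to the
transcendental points at which a curve meets the $p$-adic closure of a Zariski
dense group of rank one. These intersections are transversal in generalized
Jacobians of curves with at least six punctures, and in abelian varieties which
are geometrically high powers. We also obtain an algebraic independence result
for $p$-adic abelian integrals.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a $p$-adic subgroup theorem over fields of transcendence
degree one, and uses it to study the transcendental points which occur in
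Chabauty's method.

Matev \cite{matev} proved the $p$-adic version of W\"ustholz's analytic
subgroup theorem \cite{wustholz}. He deduced that a curve in a simple abelian
variety of dimension at least two crosses the $p$-adic closure of a
Mordell--Weil group of rank one transversally at its algebraic points, and he
noted that the transcendental points are left untreated. Stoll has conjectured
that for most $p$ there are no such points when the rank is at most the
dimension minus two \cite[Conjecture 9.5]{stoll}. A transcendental point of a
curve, together with its tangent direction, is defined over a field of
transcendence degree one. Both questions therefore call for a subgroup theorem
over such a field $K$.

Let $G$ be a commutative algebraic group over $K$, of dimension $d$ and first
Betti number $b$. Suppose that an $n$-dimensional $p$-adic subspace of its Lie
algebra contains $t$ independent $K$-rational vectors and the logarithms of
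$\ell$ independent $K$-rational points. Our theorem gives
\[
\ell\,(d-2n)\leq b\,(2n-t),
\]
unless the points become dependent in a quotient of $G$. Section 2 has the full
statement, which covers that case as well.

Inequalities of this shape go back to Gel'fond, and in the $p$-adic setting to
Adams \cite{adams}. For complex algebraic groups see Waldschmidt
\cite{waldschmidt-86}, Tubbs \cite{tubbs} and, for linear groups, Roy and
Waldschmidt \cite{roy-waldschmidt}. The usual procedure, followed also in
\cite{waldschmidt-88}, is to write $G=\Ga^{d_0}\times\Gm^{d_1}\times G_2$ and
to weight the group by $d_1+2d_2$. A non-split extension then counts as much as
an abelian variety of the same dimension. The number $b$ is smaller than
$d_1+2d_2$ unless $G_2$ is an abelian variety. This is decisive for
transversality. There $\ell=2$ and $n=t=1$, and the inequality with $2d$ in
place of $b$ says nothing.

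Section 3 contains three applications.
\begin{enumerate}
\item In the generalized Jacobian of a curve with at least six punctures, the
curve meets the closure of a Zariski dense group of rank one transversally at
every point, algebraic or not (Theorem~\ref{thm:affine}).
\item The same holds in an abelian variety which is geometrically isogenous to
a high power of a simple one, for instance to the ninth power of an elliptic
curve. For higher powers, two independent maps from the curve exclude
transcendental intersection points altogether (Theorem~\ref{thm:powers}).
\item On a simple abelian variety of dimension $g$, the $p$-adic integrals of
the first and second kinds at $2g+1$ independent algebraic points include two
algebraically independent numbers (Theorem~\ref{thm:integrals}).
\end{enumerate}

We do not settle the two questions above in general. For a projective curve
with absolutely simple Jacobian the inequality narrowly fails to give
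transversality; see the remark after Theorem~\ref{thm:powers}. In particular we
do not prove that the algorithm of Bruin and Stoll \cite{bruin-stoll}
terminates. For linear groups OpenAI has recently announced a proof of the
$p$-adic Schanuel conjecture, as reported in \cite{bleybel,shimizu}. We do not
use it, and we know of no counterpart for groups with an abelian part.
Bleybel \cite{bleybel} has results of Schanuel type for certain abelian
varieties, which concern points of the formal group at large primes.

In the proof we divide the given points by a large integer $q$ prime to $p$ and
keep all the division points. Their heights are $O(\log q)$. They generate a
field of very large degree, but under every $p$-adic embedding of that field
they lie on $q^b$ translates of one analytic subgroup. The degree therefore
cancels, and this is how $b$ enters. Division points have long been used in
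transcendence proofs (see \cite{masser}), and heights of torsion points on
extensions were studied by Cohen \cite{cohen}. The other ingredients are
Laurent's interpolation determinants, Philippon's zero estimate
\cite{philippon}, and a form of Gel'fond's criterion with multiplicities in the
spirit of Laurent and Roy \cite{laurent-roy}. The proof occupies Sections 4
to 8.

\section{Notation and Main Result}
We normalize the absolute value of $\Cp$ by $\abs{p}=1/p$ and regard $\Qbar$ as
a subfield. Throughout, $K\subset\Cp$ is an algebraically closed field of
transcendence degree one over $\bQ$.

Let $G$ be a connected commutative algebraic group over $K$, written
additively, with tangent space $t_G$ at the origin. It is an extension of an
abelian variety of some dimension $g$ by $\Gm^s\times\Ga^w$. Put
\[
d=g+s+w,\qquad b=2g+s.
\]
For $q\geq1$ the kernel $G[q]$ of multiplication by $q$ has $q^b$ points.

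Let $G(\Cp)^*$ be the group of points which have a positive multiple in every
neighbourhood of $0$. It is all of $G(\Cp)$ when $s=0$. The logarithm
$\log\colon G(\Cp)^*\to t_G\otimes\Cp$ of \cite[III.7.6]{bourbaki} is a
homomorphism, functorial in $G$, whose kernel is the torsion subgroup.

We consider the following data:
\begin{itemize}
\item a $\Cp$-subspace $V\subseteq t_G\otimes\Cp$ of dimension $n$;
\item a $K$-subspace $W\subseteq t_G$ of dimension $t$, with $W\subseteq V$;
\item a finitely generated group $\Gamma\subseteq G(K)\cap G(\Cp)^*$ of rank
$\ell$, with $\log\Gamma\subseteq V$.
\end{itemize}
The space $V$ need not be defined over $K$. A \term{quotient} of $G$ will mean
a surjective homomorphism $\pi\colon G\to G'$ over $K$ with connected kernel
and $\dim G'>0$. We write $d',b',n',t',\ell'$ for the numbers attached to $G'$,
$\pi_*V$, $\pi_*W$ and $\pi\Gamma$.

\begin{thm}\label{thm:main}
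If $d>2n$, then $G$ has a quotient for which
\[
\ell'\,(d-2n)\leq b\,(2n'-t').
\]
\end{thm}

\begin{cor}\label{cor:main}
If $\ell'=\ell$ for every quotient, then $\ell(d-2n)\leq b(2n-t)$.
\end{cor}
\begin{proof}
This is clear if $d\leq 2n$. Otherwise apply the theorem, and note that
$n'\leq n$ and $n'-t'\leq n-t$.
\end{proof}

\section{Intersection points on curves}
Let $C$ be a smooth irreducible curve and $G$ a connected commutative algebraic
group, both over $\Qbar$. We call a morphism $i\colon C\to G$ \term{generating}
if its image lies in no translate of a proper algebraic subgroup. We call a
point of $G(\Qbar)$ generating if its multiples are Zariski dense. For
algebraic points $\gamma_1,\dots,\gamma_r\in G(\Cp)^*$ put
\[
\cH(\gamma_1,\dots,\gamma_r)=
\{x\in G(\Cp)^*\colon \log x\in\Cp\log\gamma_1+\dots+\Cp\log\gamma_r\}.
\]
This group contains the $p$-adic closure of $\bZ\gamma_1+\dots+\bZ\gamma_r$.
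Its preimage in $C(\Cp)$ is the set cut out by Chabauty's equations.

For $Q\in C(\Cp)$, take a non-zero tangent vector at $Q$ defined over
$\Qbar(Q)$, map it to $G$ and translate it to the origin. Call the result
$\beta_Q$. We say that $i$ is an immersion if $\beta_Q\neq0$ for all $Q$, and
that $i$ is \term{transversal} to $\cH(\gamma)$ if $\beta_Q\notin\Cp\log\gamma$
whenever $i(Q)\in\cH(\gamma)$. Transversality means that every common zero of
Chabauty's equations is a simple zero of one of them.

We shall use two facts about these notions.
\begin{enumerate}
\item[(A)] Suppose that $\gamma$ is generating, $\dim G\geq2$, $Q$ is algebraic
and $\beta_Q\neq0$. Then $\beta_Q\notin\Cp\log\gamma$. Indeed, by
\cite[Theorem 1]{matev}, if $\log\gamma$ lies in a subspace defined over
$\Qbar$, then $\gamma$ lies in an algebraic subgroup whose Lie algebra is
contained in that subspace.
\item[(B)] Suppose that $i$ is generating and $Q$ is transcendental. If
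$\psi\colon G\to G_1$ is a non-zero homomorphism over $\Qbar$, then
$\psi(i(Q))$ is not an algebraic point, because $\psi\circ i$ is not constant.
\end{enumerate}
When $Q$ is transcendental we take for $K$ the algebraic closure of $\Qbar(Q)$
in $\Cp$.

\subsection{Generalized Jacobians}
\begin{thm}\label{thm:affine}
Assume that $\Hom(G,\Ga)=0$ and $s+2w\geq5$. Let $\gamma\in G(\Cp)^*$ be a
generating algebraic point. Then every generating immersion $i\colon C\to G$ is
transversal to $\cH(\gamma)$.
\end{thm}
\begin{proof}
Suppose that transversality fails at $Q$. By (A), $Q$ is transcendental. Put
\[
W=K\beta_Q,\qquad V=W\otimes\Cp=\Cp\log\gamma,\qquad
\Gamma=\bZ\gamma+\bZ\, i(Q).
\]
Let $G'$ be a quotient of $G$ over $K$. It is not a vector group, so its
maximal semiabelian quotient $G''$ is non-zero. The map $G\to G''$ factors
through the maximal semiabelian quotient of $G$, whose algebraic subgroups are
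all defined over $\Qbar$. So this map is defined over $\Qbar$. The image of
$\gamma$ in $G''$ is algebraic and of infinite order, and by (B) no non-zero
multiple of the image of $i(Q)$ is algebraic. Thus $\ell'=2$ for every
quotient. Corollary~\ref{cor:main} gives $2(d-2)\leq b$, which says that
$s+2w\leq4$.
\end{proof}

The hypotheses on $G$ hold for the generalized Jacobian of a curve with at
least six punctures, where $s\geq5$ and $w=0$. The Abel--Jacobi map is then a
generating immersion, and this is the setting of Chabauty's method for integral
points. They also hold for the universal vector extension of any abelian
variety of dimension at least three.

\subsection{Abelian varieties}
\begin{thm}\label{thm:powers}
Let $A$ be a simple abelian variety of dimension $a$ over $\Qbar$. Let $B$ be
isogenous to a power of $A$, and let $\rho$ be the rank of $\Hom(B,A)$.
\begin{enumerate}
\item[(a)] Assume that $\rho>8a$, and let $P\in B(\Qbar)$ be generating. Then
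every generating immersion $f\colon C\to B$ is transversal to $\cH(P)$.
\item[(b)] Let $(P_1,\dots,P_r)\in B^r(\Qbar)$ and
$(f_1,\dots,f_m)\colon C\to B^m$ be generating, and assume that
\[
\rho\,(m-r)>4ar\,(m+r).
\]
Then every $Q\in C(\Cp)$ with $f_1(Q),\dots,f_m(Q)\in\cH(P_1,\dots,P_r)$ is
algebraic.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\Lambda=\Hom(B,A)$, and in case (a) put $r=m=1$. By (A), in both cases a
counterexample $Q$ is transcendental. Write $\log f_i(Q)=\sum_jz_{ij}\log P_j$
with $z_{ij}\in\Cp$. For $\varphi\in\Lambda$ let
\[
\gamma_\varphi=(\varphi P_1,\dots,\varphi P_r,
\varphi f_1(Q),\dots,\varphi f_m(Q))\in A^{r+m}(K).
\]
We claim that $\varphi\mapsto\pi(\gamma_\varphi)$ is injective for every
quotient $\pi$ of $A^{r+m}$. Some non-zero homomorphism
$(\alpha_1,\dots,\alpha_r,\delta_1,\dots,\delta_m)\colon A^{r+m}\to A$ factors
through $\pi$, and its non-zero components are isogenies. It sends
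$\gamma_\varphi$ to $\sum\alpha_j\varphi P_j+\sum\delta_i\varphi f_i(Q)$. Let
$\varphi\neq0$. If some $\delta_i$ is non-zero, this point is not algebraic, by
(B). Otherwise it is non-zero because $(P_1,\dots,P_r)$ is generating. This
proves the claim.

For (b), let $V$ be the graph of the linear map
$(t_A\otimes\Cp)^r\to(t_A\otimes\Cp)^m$ with matrix $(z_{ij})$. It has
dimension $ra$ and contains every $\log\gamma_\varphi$.
Corollary~\ref{cor:main}, applied to $A^{r+m}$ with $W=0$, gives
$\rho(m-r)a\leq2(m+r)a\cdot2ra$, contrary to the hypothesis.

For (a), we have $\log f(Q)=z\log P$ and $\beta_Q=u\log P$ with $u\neq0$. For a
subspace $U$ of $t_A\otimes K$ let
\[
\Lambda_U=\{\varphi\in\Lambda\colon\varphi_*\beta_Q\in U\}.
\]
Choose $U$ of least dimension $n$ such that $\rank\Lambda_U>8n$. Such a $U$
exists, since the whole space qualifies. Regard $U$ as a vector group, and
apply Theorem~\ref{thm:main} to $G=A^2\times U$, $W=0$ and
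\[
V=\{(v,zv,uv)\colon v\in U\otimes\Cp\},\qquad
\Gamma=\{(\gamma_\varphi,\varphi_*\beta_Q)\colon\varphi\in\Lambda_U\}.
\]
Here $d-2n=2a-n\geq a$ and $b=4a$, so we get a quotient with $\ell'\leq8n'$.
Its kernel has the form $H\times U_1$ with $H\subseteq A^2$ and
$U_1\subseteq U$. If $H\neq A^2$, the claim gives
$\ell'=\rank\Lambda_U>8n\geq8n'$, which is false. So the quotient is $U/U_1$
and $n'=n-\dim U_1>0$. But then
\[
\rank\Lambda_{U_1}=\rank\Lambda_U-\ell'>8\dim U_1,
\]
which contradicts the choice of $U$.
\end{proof}

If $B$ is defined and simple over a number field $k$, then every point of
infinite order in $B(k)$ is generating. Part (a) thus extends Matev's
transversality theorem to all intersection points when $B$ becomes isogenous to
$A^e$ over $\Qbar$ with $e>8\dim A$. If $A$ has complex multiplication, then
$e\geq5$ is enough.

\begin{rem}
Let $B$ be absolutely simple of dimension $g$. A transcendental tangency gives
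$\ell=2$ and $n=t=1$, and Corollary~\ref{cor:main} reads $2g-4\leq2g$. There is
no contradiction. The corollary does exclude $\ell=3$ when $g\geq7$. So for
$g\geq7$ and $P\in B(\Qbar)$ of infinite order, at least one of the following
holds: every immersed curve is transversal to $\cH(P)$, or every algebraic
point of $\cH(P)$ has a non-zero multiple in $\bZ P$.
\end{rem}

\subsection{Abelian integrals}
Let $A$ be a simple abelian variety of dimension $g$ over $K$, and let
$0\to E_0\to E\to A\to0$ be its universal vector extension. We identify the
vector group $E_0$ with its Lie algebra, and $H^1_{dR}(A)$ with the dual of
$t_E$. Lift $P\in A(K)$ to $\tilde P\in E(K)$. For $\eta\in H^1_{dR}(A)$ the
number $\eta(\log\tilde P)$ is independent of the lift modulo $K$. It is the
$p$-adic integral of $\eta$ from $0$ to $P$.

\begin{thm}\label{thm:integrals}
Let $Y\subseteq H^1_{dR}(A)$ be a subspace of dimension $y>g$. The group of
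points $P\in A(K)$ with $\eta(\log\tilde P)\in K$ for all $\eta\in Y$ has rank
at most $2g^2/(y-g)$. For $Y=H^1_{dR}(A)$ its rank is at most $2g$.
\end{thm}
\begin{proof}
Let $G$ be the quotient of $E\times Y^*$ by $\{(v,v|_Y)\colon v\in E_0\}$. It
is an extension of $A$ by the vector group $Y^*$. Let $W\subseteq t_G$ be the
image of $\{(v,v|_Y)\colon v\in t_E\}$, which has dimension $g$. The map
$P\mapsto(\tilde P,(\log\tilde P)|_Y)$ lifts the group in the statement to a
subgroup of $G(K)$ with logarithms in $W\otimes\Cp$. Suppose that this subgroup
contains a finitely generated group $\Gamma$ of rank greater than $2g^2/(y-g)$.

For a connected subgroup $H\subseteq G$ put $n_H=\dim(W\cap t_H)$ and
$\ell_H=\rank(\Gamma\cap H)$. Call $H$ large if it maps onto $A$. In that case
$G/H$ is a vector group. As $\Hom(E,\Ga)=0$, a non-zero homomorphism $G\to\Ga$
is evaluation of the second coordinate at some $\eta\neq0$ in $Y$, so its
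differential does not vanish on $W$. Hence $W$ maps onto $t_{G/H}$. It follows
that a large $H$ has dimension $y+n_H$. Its first Betti number is $2g$.

Choose a large $H$ of least dimension with $(y-n_H)\ell_H>2gn_H$. This is
possible because $G$ qualifies. Theorem~\ref{thm:main}, applied to $H$,
$W\cap t_H$, its $\Cp$-span and $\Gamma\cap H$, gives a connected subgroup
$H_1\subsetneq H$ with
\[
(y-n_H)(\ell_H-\ell_{H_1})\leq2g\,(n_H-n_{H_1}).
\]
Therefore $(y-n_{H_1})\ell_{H_1}\geq(y-n_H)\ell_{H_1}>2gn_{H_1}$. In particular
$\ell_{H_1}>0$. Since $\Gamma$ injects into $A(K)$ and $A$ is simple, $H_1$ is
large. This contradicts the choice of $H$.
\end{proof}

For example, let $u_1,u_2,u_3$ be $\bQ$-linearly independent $p$-adic elliptic
logarithms of algebraic points near the origin of an elliptic curve over
$\Qbar$. Then two of the six numbers $u_j,\zeta(u_j)$ are algebraically
independent.

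\section{Reduction to the semistable case}
Suppose that $b>0$ and $d>2n$, and put
\[
\mu=\mu(G,V)=\frac{d-2n}{b}.
\]
We call $(G,V)$ \term{semistable} if $d'-2n'\leq\mu b'$ for every quotient.

\begin{thm}\label{thm:semistable}
If $(G,V)$ is semistable, then $G$ has a quotient with $\mu\ell'\leq2n'-t'$.
\end{thm}

\begin{lemma}
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:semistable}.
\end{lemma}
\begin{proof}
Suppose first that some quotient $\pi\colon G\to G'$ has $b'=0$ and $d'>2n'$.
Then $G'$ is a vector group. The $K$-span of $\pi\Gamma$ lies in $\pi_*V$, so
it is a proper subspace. Dividing by it gives a quotient in which $\Gamma$ has
rank zero, and this quotient satisfies Theorem~\ref{thm:main}.

Otherwise $b>0$, and $d'-2n'\leq0$ whenever $b'=0$. The ratio $(d'-2n')/b'$
takes finitely many values on the quotients with $b'>0$. Let $(G_1,V_1)$ attain
the largest value $\mu_1$. Then $\mu_1\geq\mu>0$ and $(G_1,V_1)$ is semistable.
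Theorem~\ref{thm:semistable} gives a quotient of $G_1$, and so of $G$, with
$\mu\ell'\leq\mu_1\ell'\leq2n'-t'$.
\end{proof}

\section{Preliminaries}
From now on $c$ denotes a positive constant which depends only on the data and
on choices fixed once and for all. Its value may differ between occurrences.

\subsection{Heights}
Fix a transcendental $\theta\in K$ with $\abs{\theta}\leq1$ and put
$F=\bQ(\theta)$, so that $K$ is the algebraic closure of $F$. For non-zero
$R\in\bZ[\theta]$ let $\sz(R)$ be the sum of $\deg R$ and the logarithm of the
Mahler measure of $R$. Then $\sz(R_1R_2)=\sz(R_1)+\sz(R_2)$. We give $F$ the
following places $v$:
\begin{enumerate}
\item[(i)] the Gauss norm at each rational prime;
\item[(ii)] $\abs{a}_v=\exp(-\sz(R)\ord_Ra)$ for each irreducible
$R\in\bZ[\theta]$ of positive degree, taken up to sign;
\item[(iii)] $\abs{a}_v=\exp(\deg a)$;
\item[(iv)] $\abs{a}_v=\abs{a(\xi)}$ for each transcendental $\xi$ on the
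complex unit circle.
\end{enumerate}
Each place in (i)--(iii) has mass one, and (iv) carries the Haar measure of
total mass one. Factorization in $\bZ[\theta]$ gives the product formula
$\int\log\abs{a}_v\,dv=0$. If $x=(x_0:\dots:x_N)$ has coordinates in a finite
extension $F'$ of $F$, its height is
\[
h(x)=\frac1{[F':F]}\int\sum_\sigma\log\max_j\abs{\sigma x_j}_v\,dv,
\]
where $\sigma$ runs over the $F$-embeddings of $F'$ into an algebraic closure
of the completion $F_v$. For $a\in K$ put $h(a)=h(1:a)$. Then $h(1/a)=h(a)$ and
$h(x_i/x_j)\leq h(x)$.

Heights of this kind were introduced by Moriwaki \cite{moriwaki}; see
\cite{chen-moriwaki} for the general framework. Weil's height machine holds for
them. To a divisor class on a projective variety over $K$ it attaches a
function on $K$-points, defined up to a bounded function, additively and
compatibly with pull-back. This function is bounded below if the class is
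ample. For an effective divisor it is bounded below outside the support.

\subsection{Division points}
We use Serre's compactification $\bar G$ of $G$ \cite[\S1]{serre}. It is a
$(\bP^1)^{s+w}$-bundle $\varpi\colon\bar G\to A$ over the abelian part of $G$.
Its boundary is $D_m+D_a$, where $D_m$ comes from the factors $\Gm$ and $D_a$
from the factors $\Ga$. The group $G$ acts on $\bar G$ and preserves both
divisors. Multiplication by $k\geq1$ extends to $\bar G$, with $[k]^*D_m=kD_m$
and $[k]^*D_a=D_a$. For a suitable symmetric ample divisor $D$ on $A$ and an
integer $e>0$, the divisor $\Theta=\varpi^*D+e(D_m+D_a)$ is very ample. We use
it to embed $\bar G$ in $\bP^N$, with coordinates $X_0,\dots,X_N$.

Let $\gamma_1,\dots,\gamma_r$ generate $\Gamma$, and put
\[
\Gamma(S)=\Bigl\{\sum k_j\gamma_j\colon k_j\in\bZ,\ 0\leq k_j<S\Bigr\},
\qquad
\Sigma_q=\{x\in G(K)\colon qx\in\Gamma(q)\}.
\]
Fix a prime $p_0\neq p$.

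\begin{lemma}\label{lem:height}
If $q$ is a power of $p_0$, then $h(x)\leq c(1+\log q)$ for all
$x\in\Sigma_q$.
\end{lemma}
\begin{proof}
For $\gamma\in\Gamma(p_0)$ the map $\phi(x)=p_0x-\gamma$ extends to $\bar G$,
and
\[
\phi^*\Theta-\Theta\sim\varpi^*D'+e(p_0-1)D_m,
\]
where $D'$ is algebraically equivalent to $(p_0^2-1)D$ and hence ample. As
$D_m$ does not meet $G$, we get $h(x)\leq h(p_0x-\gamma)+c$ for $x\in G(K)$.

Now let $q>1$ and $qx=\sum k_j\gamma_j$ with $0\leq k_j<q$. Take
$\gamma=\sum\lfloor p_0k_j/q\rfloor\gamma_j$. Then
$p_0x-\gamma\in\Sigma_{q/p_0}$. Since $\Sigma_1=\{0\}$, the lemma follows by
induction.
\end{proof}

\subsection{A Liouville inequality near $\theta$}
For $T\geq0$ and a non-zero polynomial $R=\sum a_k(X-\theta)^k\in\Cp[X]$ put
\[
\psi_R(T)=\min_k\,(kT-\log\abs{a_k}).
\]
Thus $e^{-\psi_R(T)}$ is the Gauss norm of $R$ on the disc with centre $\theta$
and radius $e^{-T}$. This norm is multiplicative. So there are a complete
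algebraically closed field $\Omega_T\supset\Cp$ and an element
$\theta_T\in\Omega_T$ with $\abs{R(\theta_T)}=e^{-\psi_R(T)}$ for all $R$. In
particular $\theta_T$ is transcendental and $\abs{\theta_T-\theta}=e^{-T}$. We
call $T\geq1$ \term{admissible} if
\[
\psi_R(T)\leq\sqrt T\,\sz(R)\qquad\text{for all non-zero }R\in\bZ[X].
\]

\begin{lemma}\label{lem:admissible}
There are arbitrarily large admissible $T$.
\end{lemma}
\begin{proof}
For $R\in\bZ[X]$ the function $\psi_R$ is continuous, concave and non-negative.
It is bounded by $-\log\abs{R(\theta)}$, which is finite.

Let $R_1\neq\pm R_2$ be irreducible elements of $\bZ[X]$ of positive degree,
and let $T>0$. For each root $\xi$ of $R_1$ with $\abs{\xi}\leq1$ put
$T_\xi=\min(T,-\log\abs{\xi-\theta})$. Since $R_1$ is primitive, its leading
coefficient times the product of its other roots is a $p$-adic unit. Hence
\[
\psi_{R_1}(T)=\sum_\xi T_\xi,\qquad
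\abs{\Res(R_1,R_2)}\leq\prod_\xi\abs{R_2(\xi)}.
\]
By concavity, $-\log\abs{R_2(\xi)}\geq\psi_{R_2}(T_\xi)\geq
(T_\xi/T)\psi_{R_2}(T)$. The resultant is a non-zero integer whose ordinary
absolute value is at most $\exp(\sz(R_1)\sz(R_2))$. Therefore
\[
\psi_{R_1}(T)\,\psi_{R_2}(T)\leq T\sz(R_1)\sz(R_2).
\]
Consequently the sets $\{T>0\colon\psi_R(T)>\sqrt T\sz(R)\}$, for $\pm R$
irreducible of positive degree, are pairwise disjoint. They are open and
bounded, so they cannot cover a half-line, which is connected. Let $T\geq1$ lie
in none of them. The required inequality then holds for irreducible polynomials
of positive degree. It also holds for constants, and both sides are additive in
$R$.
\end{proof}

\begin{lemma}\label{lem:liouville}
Let $T$ be admissible, let $F'/F$ be finite and let $a\in F'$. Then
\[
\sum_\sigma\log\max(1,\abs{\sigma a})\leq\sqrt T\,[F':F]\,h(a),
\]
where $\sigma$ runs over the embeddings $F'\to\Omega_T$ with
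$\sigma\theta=\theta_T$.
\end{lemma}
\begin{proof}
Let $\chi$ be the characteristic polynomial of $a$ for $F'/F$. Choose
$R\in\bZ[\theta]$ such that the coefficients of $R\chi$ lie in $\bZ[\theta]$
and have no common factor. Evaluated at $\theta_T$ they have absolute value at
most one. By Gauss's lemma the left side is therefore at most
$-\log\abs{R(\theta_T)}\leq\sqrt T\sz(R)$. At a place $v$ of type (i) or (ii)
the polynomial $R\chi$ has norm one, so $v$ contributes $-\log\abs{R}_v$ to
$[F':F]h(a)$. These contributions add up to $\sz(R)$, and those of the other
places are non-negative.
\end{proof}

\section{Differentiation}
Choose a basis $\partial_1,\dots,\partial_d$ of $t_G$ whose first $t$ members
span $W$. Since $G$ acts on $\bar G$, these are commuting regular vector fields
on $\bar G$. There are therefore polynomials $\Phi_{ijk}$ over $K$ with
\begin{equation}\label{eq:fields}
\partial_i(X_k/X_j)=\Phi_{ijk}(X_0/X_j,\dots,X_N/X_j)
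\end{equation}
on the chart $X_j\neq0$. After multiplying the basis by a power of $p$, we may
assume that their coefficients have absolute value at most $\abs{p}^2$. We
number the coordinates so that $\abs{X_0}$ is largest at the origin. Fix a
finite extension $K_0\subset K$ of $F$ over which the embedded group, the
$\partial_i$, the $\Phi_{ijk}$ and the $\gamma_j$ are defined.

Let $\Omega\supseteq\Cp$ be complete and algebraically closed, with valuation
ring $\cO_\Omega$. We call an embedding $\iota\colon K_0\to\Omega$
\term{bounded} if it sends the coefficients of the $\Phi_{ijk}$ to elements of
absolute value at most $\abs{p}^2$. Write $G_\iota$ for the base change of $G$,
and identify its Lie algebra with $\Omega^d$ by means of the $\partial_i$.

\begin{lemma}\label{lem:exp}
If $\iota$ is bounded, the exponential series defines a homomorphism
$\exp_\iota\colon\cO_\Omega^d\to G_\iota(\Omega)$. Let $x\in G_\iota(\Omega)$,
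let $X_j$ be a coordinate of largest absolute value at $x$, and let $P$ be a
monomial of degree $L$. Then for $z\in\cO_\Omega^d$
\[
\frac{P}{X_j^L}(x+\exp_\iota z)=\sum_{\kappa\in\bN^d}a_\kappa z^\kappa,
\qquad\abs{a_\kappa}\leq\abs{p}^{\abs{\kappa}}.
\]
In particular $X_j$ is also a largest coordinate at $x+\exp_\iota z$.
\end{lemma}
\begin{proof}
Put $a_\kappa=\partial^\kappa(P/X_j^L)(x)/\kappa!$. The bound follows from
\eqref{eq:fields} and $\abs{\kappa!}\geq\abs{p}^{\abs{\kappa}}$. With $L=1$ it
shows that the flow of the fields $\partial_i$ on $\bar G_\iota$ converges for
$z\in\cO_\Omega^d$. The fields are tangent to the boundary and invariant under
translation. So the flow preserves $G_\iota$ and commutes with translations,
which means that it is translation by $\exp_\iota z$. The displayed identity is
Taylor's formula.
\end{proof}

The inclusion $K_0\subset\Cp$ is bounded. Passing to a subgroup of finite index
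in $\Gamma$ changes none of the ranks $\ell'$. So we may assume that
\[
\gamma_j=\exp u_j,\qquad u_j=\log\gamma_j\in V\cap\cO_{\Cp}^d.
\]
These relations change very little when $\theta$ is replaced by $\theta_T$.

\begin{lemma}\label{lem:move}
For all large $T$ there are a bounded embedding $\iota_T\colon K_0\to\Omega_T$
with $\iota_T\theta=\theta_T$ and vectors $u_j^T\in\cO_{\Omega_T}^d$ such that
\[
\iota_T\gamma_j=\exp_{\iota_T}u_j^T,\qquad\norm{u_j^T-u_j}\leq ce^{-T}.
\]
Here $\norm{\cdot}$ is the maximum norm.
\end{lemma}
\begin{proof}
For $a\in K_0$ let $a(\eta)=\sum_k(d/d\theta)^k(a)\,\eta^k/k!$. This embeds
$K_0$ in $\Cp[[\eta]]$ and sends $\theta$ to $\theta+\eta$. Each $a(\eta)$ is
algebraic over $\Cp(\eta)$, so it has a positive radius of convergence.

Let $\mathcal R\ni\theta$ be a finitely generated ring with fraction field
$K_0$ which contains the coefficients of the $\Phi_{ijk}$ and the values of the
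$X_k/X_0$ at $0$ and at the $\gamma_j$. On a small disc $\abs{\eta}\leq r_0$
all elements of $\mathcal R$ converge, the coefficients of the $\Phi_{ijk}$
stay bounded by $\abs{p}^2$, and the coordinates of $0$ stay bounded by $1$.
Evaluation at $\eta=\theta_T-\theta$ gives a homomorphism
$\mathcal R\to\Omega_T$. It is injective on $\bZ[\theta]$, and hence on
$\mathcal R$, because $K_0/F$ is algebraic. It extends to a bounded embedding
$\iota_T$.

The series of Lemma~\ref{lem:exp} at $x=0$, with their coefficients expanded in
$\eta$, form a tuple $\mathcal E(\eta,z)$ which converges for
$\abs{\eta}\leq r_0$ and $\norm{z}\leq1$. Choose $d$ of the functions $X_k/X_0$
which are \'etale on $G$ at $\gamma_j$. By the implicit function theorem there
is a convergent series $u_j(\eta)$ with $u_j(0)=u_j$ such that these $d$
coordinates of $\mathcal E(\eta,u_j(\eta))$ and of $\gamma_j(\eta)$ agree. Both
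are points of $G$ over $\Cp[[\eta]]$ which reduce to $\gamma_j$, so they are
equal. Take $u_j^T=u_j(\theta_T-\theta)$.
\end{proof}

For $\alpha\in\bN^t$ write
$\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_t^{\alpha_t}$. A form $P$
of degree $L$ vanishes to order greater than $S$ along $W$ at $x$ if
$\partial^\alpha(P/X_j^L)(x)=0$ for all $\abs{\alpha}\leq S$, where
$X_j(x)\neq0$. We use Philippon's zero estimate in the following form; see
\cite[Th\'eor\`eme 2.1]{philippon} and \cite[Chapter 11]{nesterenko-philippon}.

\begin{thm}\label{thm:zero}
Let $\Sigma\subset G(K)$ be a finite set containing $0$, and let $S,L\geq1$ be
integers. Suppose that a form of degree $L$, not identically zero on $G$,
vanishes to order greater than $dS$ along $W$ at every sum of $d$ elements of
$\Sigma$. Then there is a quotient $\pi\colon G\to G'$ with
\[
S^{t'}\cdot\#\pi(\Sigma)\leq cL^{d'},
\]
where $c$ depends only on $G$ and its embedding.
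\end{thm}

\section{Proof of Theorem~\ref{thm:semistable}}
Let $T$ be a large admissible number, which exists by
Lemma~\ref{lem:admissible}. Put
\[
L=\bigl\lfloor\sqrt T/(\log T)^2\bigr\rfloor.
\]
Choose monomials $P_1,\dots,P_M$ which form a basis of the forms of degree $L$
modulo those vanishing on $G$. Then $L^d/d!\leq M\leq cL^d$. Let $q$ be the
largest power of $p_0$ with
\begin{equation}\label{eq:q}
q^b(2T)^n\leq M/2.
\end{equation}
It exists because $b>0$ and $d>2n$, and
\begin{equation}\label{eq:limit}
\frac{\log q}{\log L}\longrightarrow\frac{d-2n}{b}=\mu\qquad(T\to\infty).
\end{equation}

For each $x\in\Sigma_q$ fix coordinates $\bx=(x_0,\dots,x_N)\in K^{N+1}$, one
of which equals $1$, and choose an index $j=j(x)$ with $x_j\neq0$. Let
$\mathcal M$ be the matrix with rows
\begin{equation}\label{eq:row}
\Bigl(x_j^L\,\partial^\alpha(P_k/X_j^L)(x)\Bigr)_{1\leq k\leq M},
\qquad x\in\Sigma_q,\quad\alpha\in\bN^t,\quad\abs{\alpha}\leq L.
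\end{equation}

Suppose that $\mathcal M$ has rank $M$. List its rows in order of
non-decreasing $\abs{\alpha}$, and keep each row which is not a combination of
earlier ones. Let $\Delta\in K^\times$ be the determinant of the $M$ rows kept,
and let $\bx^{(1)},\dots,\bx^{(M)}$ be the coordinate vectors of the
corresponding points. By Leibniz's rule, a change of $j(x)$ adds to the row
\eqref{eq:row} a combination of rows with smaller $\abs{\alpha}$, and hence a
combination of rows kept earlier. So $\Delta$ can be computed with any choice
of the indices $j(x)$. For an embedding $\sigma\colon K\to\Omega_T$ put
\[
\lambda(\sigma)=\log\abs{\sigma\Delta}
-L\sum_{i=1}^M\log\norm{\sigma\bx^{(i)}}.
\]
The next two propositions, which assume that $\mathcal M$ has rank $M$, are
proved in Section 8.

\begin{prop}[Upper bound]\label{prop:upper}
Every $\sigma$ extending $\iota_T$ satisfies
\[
\lambda(\sigma)\leq-\tfrac12M(T-c).
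\]
\end{prop}

\begin{prop}[Lower bound]\label{prop:lower}
Some $\sigma$ extending $\iota_T$ satisfies
\[
\lambda(\sigma)\geq-cM\sqrt T\,L\log L.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:semistable}]
We have $\sqrt T\,L\log L\leq T/\log T$, so the two bounds are incompatible for
large $T$. Hence $\mathcal M$ has rank less than $M$. A relation between its
columns gives a form of degree $L$, not identically zero on $G$, which vanishes
to order greater than $L$ along $W$ at every point of $\Sigma_q$.

Apply Theorem~\ref{thm:zero} with $S=\lfloor L/d\rfloor$ and
\[
\Sigma=\{x\in G(K)\colon qx\in\Gamma(q/d)\}.
\]
Every sum of $d$ elements of $\Sigma$ lies in $\Sigma_q$, so we obtain a
quotient $\pi$. Its kernel is connected and hence divisible. Therefore
$\pi(\Sigma)$ is the full preimage of $\pi\Gamma(q/d)$ under multiplication by
$q$ on $G'$, and it has at least $q^{b'}(q/d)^{\ell'}$ elements. Thus
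\[
q^{\ell'+b'}L^{t'}\leq cL^{d'}.
\]
The quotient depends on $T$, but there are only finitely many possibilities for
$(d',b',n',t',\ell')$. One of them occurs for arbitrarily large $T$, and by
\eqref{eq:limit} it satisfies $\mu(\ell'+b')+t'\leq d'$. Semistability now
gives
\[
\mu\ell'\leq d'-\mu b'-t'\leq2n'-t'.\qedhere
\]
\end{proof}

\section{Proofs of the main propositions}
\subsection{The upper bound}
\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Write $\iota=\iota_T$, $\cO=\cO_{\Omega_T}$ and $\varepsilon=ce^{-T}$, with
$c\geq1$ as in Lemma~\ref{lem:move}. The module $V\cap\cO_{\Cp}^d$ is free of
rank $n$. Since $W\subseteq V$, it has a basis $v_1,\dots,v_n$ whose first $t$
members are the first $t$ standard basis vectors.

For each $\tau\in G_\iota[q]$ choose a coordinate $X_{j(\tau)}$ of largest
absolute value at $\tau$, and put
\[
f_{k,\tau}(z)=\frac{P_k}{X_{j(\tau)}^L}(\tau+\exp_\iota z),\qquad
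f_{k,\tau}\Bigl(\sum_{i=1}^ny_iv_i\Bigr)
=\sum_{\kappa\in\bN^n}a_{k,\tau,\kappa}\,y^\kappa.
\]
By Lemma~\ref{lem:exp}, $f_{k,\tau}$ has coefficients in $\cO$ and
$\abs{a_{k,\tau,\kappa}}\leq\abs{p}^{\abs{\kappa}}$.

Let $x\in\Sigma_q$, say $qx=\sum k_j\gamma_j$. Since $q$ is prime to $p$, the
vectors
\[
u=\sum_j\frac{k_j}{q}u_j,\qquad u^T=\sum_j\frac{k_j}{q}u_j^T
\]
lie in $\cO^d$ and satisfy $\norm{u^T-u}\leq\varepsilon$. We can write
$u=\sum y_i(x)v_i$ with $y(x)\in\cO^n$. By Lemma~\ref{lem:move},
\[
\sigma x=\tau+\exp_\iota u^T\qquad\text{for some }\tau\in G_\iota[q].
\]
Only $\tau$ depends on the choice of $\sigma$.

We compute $\sigma\Delta$ with $j(x)=j(\tau)$. Then
$\abs{\sigma x_{j(x)}}=\norm{\sigma\bx}$, so $e^{\lambda(\sigma)}$ is the
absolute value of the determinant with rows
$\bigl((\partial/\partial z)^\alpha f_{k,\tau}(u^T)\bigr)_k$. Replacing $u^T$
by $u$ changes each entry by at most $\varepsilon$. As $\alpha$ involves only
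the first $t$ variables,
\[
(\partial/\partial z)^\alpha f_{k,\tau}(u)
=\sum_{\kappa\in\bN^n}a_{k,\tau,\kappa}\cdot
\bigl((\partial/\partial y)^\alpha y^\kappa\bigr)(y(x)).
\]
The second factor lies in $\cO$ and does not depend on $k$. The terms with
$\abs{\kappa}\geq T/\log p$ have absolute value at most $\varepsilon$. So, up
to an error of norm at most $\varepsilon$, every row is an $\cO$-linear
combination of the vectors
\[
(a_{k,\tau,\kappa})_{1\leq k\leq M},\qquad
\tau\in G_\iota[q],\quad\abs{\kappa}<T/\log p.
\]
There are at most $q^b(2T)^n\leq M/2$ of these, by \eqref{eq:q}. Expand the
determinant by multilinearity in the rows. Each non-zero term contains at least
$M/2$ error rows, and all entries lie in $\cO$. Hence
$e^{\lambda(\sigma)}\leq\varepsilon^{M/2}$.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $F'$ be a finite extension of $K_0$ containing the coordinates of all
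points of $\Sigma_q$. We first bound $h(\Delta)$.

For a place $v$ of $F$, let $c_v$ be the maximum of $1$ and the $v$-adic
absolute values of all conjugates over $F$ of the coefficients of the
$\Phi_{ijk}$. Then $\int\log c_v\,dv\leq c$. Embed $F'$ in an algebraic closure
of $F_v$, and choose each $j(x)$ so that $\abs{x_j}_v$ is largest. By
\eqref{eq:fields}, for $\abs{\alpha}\leq L$ the function
$\partial^\alpha(P_k/X_j^L)$ is a polynomial of degree at most $cL$ in the
affine coordinates. If $v$ is ultrametric, its coefficients have absolute value
at most $c_v^L$. If $v$ is archimedean, each differentiation multiplies the sum
of the absolute values of the coefficients by at most $c\,c_vL$. Therefore
\[
\abs{\Delta}_v\leq c_v^{LM}\prod_{i=1}^M\norm{\bx^{(i)}}_v^L,
\]
with an additional factor $M!\,(cL)^{LM}$ at the archimedean places. The right
side is at least one. We have $\log q\leq c\log L$ and $\log M\leq c\log L$, so
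Lemma~\ref{lem:height} gives
\[
h(x)\leq c\log L\quad(x\in\Sigma_q),\qquad h(\Delta)\leq cML\log L.
\]

Each $\bx^{(i)}$ has a coordinate equal to $1$, so each of its coordinates has
height at most $c\log L$. Moreover
\[
-\lambda(\sigma)\leq\log\max(1,\abs{\sigma\Delta^{-1}})
+L\sum_{i=1}^M\sum_{j=0}^N\log\max(1,\abs{\sigma x_j^{(i)}}).
\]
Sum this over the $[F':K_0]$ embeddings of $F'$ which extend $\iota_T$. All
terms on the right are non-negative, so Lemma~\ref{lem:liouville} applies and
yields
\[
-\sum_\sigma\lambda(\sigma)\leq c\,[F':F]\,\sqrt T\,ML\log L.
\]
The ratio $[F':F]/[F':K_0]=[K_0:F]$ does not depend on $T$. Hence one of these
embeddings, extended to $K$ in any way, satisfies the required inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams} W.~W. Adams, \emph{Transcendental numbers in the $p$-adic
domain}, Amer. J. Math. \textbf{88} (1966), 279--308.

\bibitem{bleybel} A. Bleybel, \emph{Varying-prime rigidity for $p$-adic
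exponentials and abelian formal groups}, arXiv:2612.39936.

\bibitem{bourbaki} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters
1--3}, Springer, 1989.

\bibitem{bruin-stoll} N. Bruin and M. Stoll, \emph{The Mordell--Weil sieve:
proving non-existence of rational points on curves}, LMS J. Comput. Math.
\textbf{13} (2010), 272--306.

\bibitem{chen-moriwaki} H. Chen and A. Moriwaki, \emph{Arakelov geometry over
adelic curves}, Lecture Notes in Math. 2258, Springer, 2020.

\bibitem{cohen} P. Cohen, \emph{Heights of torsion points on commutative group
varieties}, Proc. London Math. Soc. (3) \textbf{52} (1986), 427--444.

\bibitem{laurent-roy} M. Laurent and D. Roy, \emph{Criteria of algebraic
independence with multiplicities and interpolation determinants}, Trans. Amer.
Math. Soc. \textbf{351} (1999), 1845--1870.

\bibitem{masser} D. Masser, \emph{Elliptic functions and transcendence},
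Lecture Notes in Math. 437, Springer, 1975.

\bibitem{matev} T. Matev, \emph{The $p$-adic analytic subgroup theorem and
applications}, arXiv preprint, October 2010.

\bibitem{moriwaki} A. Moriwaki, \emph{Arithmetic height functions over finitely
generated fields}, Invent. Math. \textbf{140} (2000), 101--142.

\bibitem{nesterenko-philippon} Yu.~V. Nesterenko and P. Philippon (eds.),
\emph{Introduction to algebraic independence theory}, Lecture Notes in Math.
1752, Springer, 2001.

\bibitem{philippon} P. Philippon, \emph{Lemmes de z\'eros dans les groupes
alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986),
355--383; errata and addenda, \textbf{115} (1987), 397--398.

\bibitem{roy-waldschmidt} D. Roy and M. Waldschmidt, \emph{Approximation
diophantienne et ind\'ependance alg\'ebrique de logarithmes}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{30} (1997), 753--796.

\bibitem{serre} J.-P. Serre, \emph{Quelques propri\'et\'es des groupes
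alg\'ebriques commutatifs}, appendix to M. Waldschmidt, \emph{Nombres
transcendants et groupes alg\'ebriques}, Ast\'erisque \textbf{69--70} (1979).

\bibitem{shimizu} R. Shimizu, \emph{The pro-$p$ anabelian geometry of number
fields with a complex prime}, arXiv:2612.29355.

\bibitem{stoll} M. Stoll, \emph{Finite descent obstructions and rational points
on curves}, extended draft, arXiv:math/0606465v2.

\bibitem{tubbs} R. Tubbs, \emph{Algebraic groups and small transcendence
degree, I}, J. Number Theory \textbf{25} (1987), 279--307.

\bibitem{waldschmidt-86} M. Waldschmidt, \emph{Groupes alg\'ebriques et grands
degr\'es de transcendance}, Acta Math. \textbf{156} (1986), 253--302.

\bibitem{waldschmidt-88} M. Waldschmidt, \emph{On the transcendence method of
Gel'fond and Schneider in several variables}, New advances in transcendence
theory, Cambridge Univ. Press, 1988, 375--398.

\bibitem{wustholz} G. W\"ustholz, \emph{Algebraische Punkte auf analytischen
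Untergruppen algebraischer Gruppen}, Ann. of Math. (2) \textbf{129} (1989),
501--517.

\end{thebibliography}
\end{document}
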